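\documentclass[leqno, 11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Quasi-cylindrical ends and the $10/8$ inequality]
{Quasi-cylindrical ends, the $10/8$ inequality and exhaustions of open $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato found two homeomorphic open $4$-manifolds, exactly one of which carries a complete quasi-cylindrical metric of positive scalar curvature with a non-zero self-dual $L^2$ harmonic form that is $L^2$ exact at infinity. We give a short proof of his theorem. On a quasi-cylindrical manifold, all compact subsets embed in a single closed manifold. For a suitable smooth structure, the $10/8$ inequality forbids this. The obstruction uses neither curvature nor harmonic forms, and it needs no analysis on an open manifold.
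\end{abstract}

\maketitle

\section{Introduction}
Two smooth structures on the same open $4$-manifold may support different kinds of complete Riemannian metrics. Kato \cite{kato} found such a difference in a condition that involves the shape of the end, the scalar curvature and $L^2$ harmonic forms. We will see that the shape of the end is enough to produce it.

Let us recall his definitions. Let $(X,g)$ be an oriented complete Riemannian $4$-manifold. An exhaustion $K_1 \Subset K_2 \Subset \dots$ is a sequence of compact smooth domains with union $X$, each lying in the interior of the next. For $\epsilon>0$, write $N_i \subset K_i$ for the $\epsilon$-neighbourhood of $\partial K_i$.

\begin{definition}\label{qc}
The metric $g$ is quasi-cylindrical if there are an exhaustion, a number $\epsilon>0$ and diffeomorphisms $\phi_i: K_i \to K_{i+1}$ that map $N_i$ isometrically onto $N_{i+1}$.
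\end{definition}

A metric with a cylindrical end $Y \times [0,\infty)$ is an example. Let $K_i$ be the complement of $Y \times (i,\infty)$, and let $\phi_i$ stretch $[0,i]$ onto $[0,i+1]$ by a map that is the identity near $0$ and a translation on $[i-\frac12,i]$.

Let $\mathcal H^+_e(X,g)$ be the space of closed self-dual $2$-forms $u \in L^2$ that are $L^2$ {\em exact at infinity}. This means that $u=d\alpha$ outside a compact set $K$, for a smooth $1$-form $\alpha \in L^2(X \setminus K)$. Kato's condition is
\[
(*) \quad
\begin{cases}
\ g \text{ is quasi-cylindrical,}\\
\ \text{the scalar curvature } \kappa_g \text{ is positive everywhere,}\\
\ \mathcal H^+_e(X,g) \neq 0.
\end{cases}
\]
Our purpose is a short proof of his main result.

\begin{theorem}[{\cite[Theorem 1.3]{kato}}]\label{main}
There exist oriented smooth open $4$-manifolds $X$ and $X'$ such that:

\vspace{1mm}

$(1)$ there is an orientation-preserving homeomorphism from $X$ to $X'$;

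$(2)$ some complete metric on $X'$ satisfies $(*)$;

$(3)$ no complete metric on $X$ satisfies $(*)$.
\end{theorem}

As in \cite{kato}, we take
\[
S := 3(S^2 \times S^2), \qquad X' := S \setminus \text{pt},
\]
where $3(S^2\times S^2)$ is the connected sum of three copies. Parts $(1)$ and $(3)$ follow at once from the next statement, in which no metric appears.

\begin{theorem}\label{exhaustion}
There is an oriented smooth manifold $X$, homeomorphic to $X'$ preserving orientation, that has no exhaustion by compact sets with mutually diffeomorphic interiors. In particular, no complete metric on $X$ is quasi-cylindrical.
\end{theorem}

Let us settle part $(2)$ here. We use the standard conformal compactification of a round cylinder.

\begin{lemma}\label{standard}
$X'$ has a complete metric that satisfies $(*)$.
\end{lemma}

\begin{proof}
Gromov and Lawson \cite[pp.~425--429]{GL} show that, in dimension at least three, a metric of positive scalar curvature on a closed manifold can be drawn out near a point into a round half-cylinder, keeping the scalar curvature positive. Hence positivity also passes to connected sums. Starting from the standard $S^2 \times S^2$ and rescaling, we obtain a complete metric $g'$ on $X'$ with $\kappa_{g'}>0$ whose end is the unit cylinder $S^3 \times [0,\infty)$. It is quasi-cylindrical.

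In the coordinate $x=e^{-t}\theta \in \R^4$, where $(\theta,t) \in S^3 \times [0,\infty)$, we have $g'=|x|^{-2}g_{\R^4}$. Adding the point $x=0$ gives a closed smooth manifold $\hat S$, with a metric $\hat g$ that is conformal to $g'$ on $X'$ and Euclidean near $x=0$. Being the one-point compactification of $X'$, the manifold $\hat S$ is homeomorphic to $S$. So $b^+(\hat S)=3$, and Hodge theory gives a closed self-dual form $u \neq 0$ on $\hat S$.

Self-duality and the $L^2$ norm of a $2$-form are conformally invariant, so $u$ is self-dual and $L^2$ on $(X',g')$. By the Poincar\'e lemma, $u=d\alpha$ near $x=0$ with $\alpha$ smooth. For large $t$,
\[
|\alpha|_{g'} = |x|\,|\alpha|_{\hat g} \leq Ce^{-t}.
\]
Thus $\alpha$ is $L^2$ near infinity, and $u \in \mathcal H^+_e(X',g')$.
\end{proof}

Here is the idea of Theorem \ref{exhaustion}. Casson--Freedman theory supplies an exotic open ball $V$ whose centre can be exchanged for the $2E_8$ part of the $K3$ surface. By Furuta's inequality, a closed spin $4$-manifold can hold only a bounded number of disjoint copies of $V$. We put infinitely many copies into $X$. If all the $K_i$ were diffeomorphic, then any number of these copies would fit into $K_1$, and hence into its double.

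Kato proves $(3)$ by constructing a solution to the Seiberg--Witten equations over $X$ as a limit of solutions over the $K3$ surface. This takes gauge fixing on manifolds with boundary, local elliptic estimates, a diagonal argument, a vanishing theorem for $L^4$ spinors and a theorem on the asymptotic range of $d^+$. For $(2)$ he uses weighted Sobolev spaces. We need none of these steps. Gauge theory enters once, through Furuta's inequality for closed manifolds, which takes the place of the Seiberg--Witten invariant of the $K3$ surface.

\begin{remark}
Our $X$ is not the manifold chosen in \cite{kato}, which is an open subset of the $K3$ surface. Section \ref{K3} gives a short direct proof of $(3)$ for that manifold too, from the same Seiberg--Witten invariant that Kato uses. It is a supplement: the proof of Theorem \ref{main} is complete at the end of Section \ref{count}.
\end{remark}

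The topological argument is not new. The exchange above, and the conclusion that an infinite end sum of exotic $\R^4$'s embeds in no closed spin $4$-manifold, are due to Bi\v zaca and Etnyre \cite[Theorem 1 and Corollary 2]{BE}. The same idea underlies Taylor's invariant \cite{taylor1}. Lemma \ref{packing} is a version of their argument, which we prove in full. Our contribution is the observation that it already excludes quasi-cylindrical metrics. Other metric conditions were excluded on exotic $\R^4$'s by Taylor \cite{taylor2}. Obstructions to {\em uniformly} positive scalar curvature on open $4$-manifolds were found by Chodosh, Maximo and Mukherjee \cite{CMM} and, following Kato's approach, by Chen \cite{chen}. The condition $(*)$ does not assume uniform positivity.

\section{Exotic balls and exhaustions}\label{count}

\subsection{Preparation}
Let $M$ be the $K3$ surface. It is spin, with $b_2(M)=22$ and $\sign(M)=-16$. The manifold $S$ is spin, with $b_2(S)=6$ and $\sign(S)=0$. We quote three standard results.

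\begin{theorem}[Casson, Freedman \cite{freedman}]\label{CF}
There are an open subset $R \subset S$ homeomorphic to $\R^4$, a compact subset $B \subset R$ and an orientation-preserving smooth embedding $j: S \setminus B \to M$.
\end{theorem}

This is the classical construction of an exotic $\R^4$, and it is also the starting point of \cite{kato}. See \cite[Chapter 1]{FU} or the first section of \cite{BE}.

\begin{theorem}[Gompf {\cite[Appendix]{gompf}}; see also {\cite[Section 9.4]{GS}}]\label{endsum}
The end sum $R_\infty$ of countably infinitely many copies of $R$ is an oriented smooth manifold homeomorphic to $\R^4$. It contains infinitely many disjoint open subsets, each diffeomorphic to $R$ preserving orientation.
\end{theorem}

\begin{theorem}[Furuta \cite{furuta}]\label{10/8}
A closed connected smooth spin $4$-manifold $Z$ with indefinite intersection form satisfies
\[
b_2(Z) \geq \tfrac{10}{8}\,|\sign(Z)|+2.
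\]
\end{theorem}

Fix a homeomorphism $R \cong \R^4$ that takes $B$ into the open unit ball. Let
\[
D \subset V \subset R
\]
correspond to the closed ball of radius $1$ and the open ball of radius $2$. We give $V$ the smooth structure and orientation of $S$.

\subsection{Counting copies of $V$}

\begin{lemma}[cf.~\cite{BE}]\label{packing}
Let $Z$ be a closed connected smooth spin $4$-manifold with $\sign(Z)=0$ and $b_2(Z)>0$. If $e_1,\dots,e_n: V \to Z$ are orientation-preserving smooth embeddings with disjoint images, then
\[
4n < b_2(Z).
\]
\end{lemma}

\begin{proof}
{\bf Step 1:}
Put $E := M \setminus j(S \setminus D)$. It is a compact topological manifold, bounded by the bicollared $3$-sphere $j(\partial D)$, and $M = E \cup j(S \setminus \mathring D)$. By the Mayer--Vietoris sequence, intersection forms add under gluing along a $3$-sphere. Hence
\[
b_2(E)=22-6=16, \qquad \sign(E)=-16.
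\]
The set $U := E \cup j(V \setminus D) = M \setminus j(S \setminus V)$ is open in $M$, so it is a smooth spin manifold.

\vspace{1mm}

{\bf Step 2:}
Attach $n$ copies of $U$ to $Z \setminus \bigcup_k e_k(D)$, identifying $j(x)$ in the $k$-th copy with $e_k(x)$ for each $x \in V \setminus D$. Call the result $Z_n$. Topologically we have replaced each ball $e_k(D)$ by $E$. So $Z_n$ is a closed connected manifold with
\[
b_2(Z_n)=b_2(Z)+16n, \qquad \sign(Z_n)=-16n.
\]
Its intersection form is indefinite because $b_2(Z)>0$. It is smooth and oriented because the identifications are orientation-preserving diffeomorphisms between open sets.

The class $w_2(Z_n)$ vanishes on each of the $n+1$ open pieces. The overlaps are copies of $V \setminus D \simeq S^3$, and $H^1(S^3;\Z_2)=0$. So the Mayer--Vietoris sequence gives $w_2(Z_n)=0$. Now Theorem \ref{10/8} yields $b_2(Z)+16n \geq 20n+2$.
\end{proof}

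\subsection{Proof of Theorems \ref{exhaustion} and \ref{main}}
\mbox{}

{\bf Step 1:}
Define
\[
X := S \ \sharp \ R_\infty,
\]
forming the sum inside one of the copies of $R$. Then $X$ is connected and spin. The other copies of $R$ provide infinitely many disjoint, positively oriented copies $V_1,V_2,\dots$ of $V$, each with compact closure in $X$.

The one-point compactification of $R_\infty$ is homeomorphic to $S^4$. By the Schoenflies theorem \cite{brown}, removing the open ball used for the sum leaves a closed topological $4$-ball. Hence $X$ arises from $S$ by replacing a ball with a punctured topological ball. Coning off the gluing map gives an orientation-preserving homeomorphism $X \cong X'$.

\vspace{1mm}

{\bf Step 2:}
Suppose that $K_1 \Subset K_2 \Subset \dots$ exhaust $X$ and have diffeomorphic interiors. Choose a compact connected smooth domain $L \subset X$ containing $K_1$ and the punctured summand $S$, and let
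\[
Z := \partial(L \times [0,1])
\]
be its double. Then $Z$ is closed, connected and spin, and $b_2(Z) \geq 6$. The reflection of the double reverses orientation, so $\sign(Z)=0$.

Let $n$ be arbitrary. The sets $V_1,\dots,V_n$ lie in a compact connected subset of $X$, and hence in one component of some $\mathring K_i$. The diffeomorphism
\[
\mathring K_i \cong \mathring K_1 \subset Z
\]
embeds this component in $Z$. After composing with the reflection if necessary, the embedding preserves orientation. Lemma \ref{packing} gives $4n<b_2(Z)$. This is impossible for large $n$, since $Z$ does not depend on $n$.

This proves Theorem \ref{exhaustion}. Together with Lemma \ref{standard}, it proves Theorem \ref{main}. \qed

\section{Open subsets of the $K3$ surface}\label{K3}
The manifold used in \cite{kato} is $S \setminus D \cong j(S \setminus D) \subset M$. Shrinking $D$ radially inside $V$ shows that it is homeomorphic to $X'$. The next proposition proves $(3)$ for it, without Theorems \ref{endsum} and \ref{10/8}.

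\begin{prop}\label{subset}
Let $X_0 \subsetneq M$ be a connected open subset with the induced orientation. Then no complete metric on $X_0$ satisfies $(*)$.
\end{prop}

The metrics on $M$ used below, and the idea of pairing the curvature with a harmonic form, are Kato's. By averaging cut-off functions we obtain an estimate directly over $M$, so no limit of solutions has to be taken.

\subsection{An integral inequality}
The Seiberg--Witten invariant of the spin structure on $M$ is non-zero. Consequently, for every metric and every real self-dual $2$-form $\eta$, the equations
\[
D_A\psi=0, \qquad F_A^+=q(\psi)+\sqrt{-1}\,\eta
\]
have a smooth solution \cite{morgan}. Here $A$ is a unitary connection on the trivial line bundle, $\psi$ is a positive spinor, and $q(\psi)$ is the self-dual form that acts as $\psi \otimes \psi^*-\frac12|\psi|^2$. We have $|q(\psi)| \leq |\psi|^2$ and $|\eta \cdot \psi| \leq 2|\eta||\psi|$.

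For a smooth real function $f$ we have $D_A(f\psi)=df \cdot \psi$. Apply the Weitzenb\"ock formula $D_A^2=\nabla_A^*\nabla_A+\frac{\kappa}{4}+\frac12F_A^+$ to $f\psi$, pair with $f\psi$, and drop the term $\|\nabla_A(f\psi)\|^2$. This gives
\begin{equation}\label{W}
\int_M f^2|\psi|^4+\int_M f^2(\kappa-4|\eta|)|\psi|^2 \ \leq \ 4\int_M |df|^2|\psi|^2 .
\end{equation}

\subsection{Proof of Proposition \ref{subset}}
Suppose that $g$ satisfies $(*)$. Take $0 \neq u \in \mathcal H^+_e(X_0,g)$, with $u=d\alpha$ outside a compact set $K$ and $\alpha \in L^2$. Multiplying $u$ by a small non-negative bump function gives a compactly supported self-dual form $\eta$ with
\[
4|\eta| \leq \kappa_g, \qquad \langle \eta,u\rangle_{L^2}>0.
\]

{\bf Step 1:}
Take $K_i$, $N_i$ and $\phi_i$ as in Definition \ref{qc}, and put $\Phi_i := \phi_{i-1} \circ \dots \circ \phi_1: K_1 \to K_i$. Any subsequence of the exhaustion again satisfies the definition. So we may assume that $K \cup \supp \eta \subset \mathring K_1$ and, by completeness, that $N_{i+1} \cap K_i=\emptyset$. Since $K_1$ has finitely many components, infinitely many $\Phi_i$ induce the same orientation on it. Keeping only those indices and renumbering, we may also assume that every $\Phi_i$ preserves orientation.

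Choose a smooth function $\chi_1: X_0 \to [0,1]$ that is supported in $\mathring K_1$ and equals $1$ near $K_1 \setminus N_1$. Put $\chi_i := \chi_1 \circ \Phi_i^{-1}$, extended by zero. Then $\chi_i=1$ on $K_{i-1}$. The forms $d\chi_i$ are supported in the disjoint sets $N_i$, and their $L^4$ and $L^\infty$ norms do not depend on $i$. For $n \geq 2$, set
\[
f_n := \frac1n(\chi_{n+1}+\dots+\chi_{2n}), \qquad w_n := \chi_n u+d\chi_n \wedge \alpha.
\]
The function $f_n$ is supported in $\mathring K_{2n}$, equals $1$ on $K_n$, and satisfies
\[
\|df_n\|_{L^4}^4=n^{-3}\|d\chi_1\|_{L^4}^4 \to 0.
\]
The form $w_n$ is closed and supported in $K_n$. The difference $w_n-u$ vanishes on $K_{n-1}$ and is bounded by $|u|+C|\alpha|$ elsewhere. Hence $w_n \to u$ in $L^2$, and in particular $\|w_n^-\|_{L^2} \to 0$.

\vspace{1mm}

{\bf Step 2:}
Fix a metric $h$ on $M$ that agrees with $g$ near $K_1$, and put $c := \|\kappa_h\|_{L^2(M,h)}$. Let $h_n$ equal $\Phi_{2n}^*g$ on $K_1$ and $h$ elsewhere. It is smooth, because the two metrics agree on $N_1$. Thus $(M,h_n)$ is the union of the fixed piece $(M \setminus K_1,h)$ and an oriented isometric copy of $(K_{2n},g)$. Through this copy we regard $K_n$ as a subset of $(M,h_n)$, and we extend $\eta$, $f_n$ and $w_n$ to $M$ by zero.

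Let $(A_n,\psi_n)$ solve the equations for $h_n$ and $\eta$. The function $\kappa-4|\eta|$ is non-negative on the copy of $K_{2n}$ and equals $\kappa_h$ on the fixed piece. So \eqref{W} with $f=1$ and the Cauchy--Schwarz inequality give $\|\psi_n\|_{L^4}^4 \leq c\|\psi_n\|_{L^4}^2$, that is, $\|\psi_n\|_{L^4}^2 \leq c$. Then \eqref{W} with $f=f_n$ gives
\[
\|\psi_n\|_{L^4(K_n)}^4 \leq 4c\,\|df_n\|_{L^4}^2 \to 0.
\]

{\bf Step 3:}
Write $F_{A_n}=\sqrt{-1}\,F_n$. The real form $F_n$ is exact, and $|F_n^+-\eta| \leq |\psi_n|^2$. By Stokes' theorem, $\int_M F_n \wedge F_n=0$ and $\int_M F_n \wedge w_n=0$. These identities give
\[
\|F_n^-\|_{L^2}=\|F_n^+\|_{L^2} \leq c+\|\eta\|_{L^2},
\qquad
\langle F_n^+,w_n\rangle_{L^2}=\langle F_n^-,w_n^-\rangle_{L^2}.
\]
Since $w_n$ is supported in $K_n$, it follows that
\[
|\langle \eta,w_n\rangle_{L^2}| \ \leq \
\|\psi_n\|_{L^4(K_n)}^2\|w_n\|_{L^2}+(c+\|\eta\|_{L^2})\,\|w_n^-\|_{L^2}.
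\]
As $n \to \infty$, the right-hand side tends to $0$, while the left-hand side tends to $\langle \eta,u\rangle_{L^2}>0$. This contradiction proves the proposition. \qed

\end{document}
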